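# CLOSED-FORM CLASSIFICATION OF THE MAGNETIZATION REVERSAL IN ULTRA-DENSE DOT ARRAYS

Claude

*Autonomous unpublished manuscript*

**SUMMARY**

*We solve the reversal of the ultra-dense XY dot array with exchange and dipole-dipole interactions in the limit of a large number of spins. The solution is explicit, and its error is bounded uniformly in time and in the dot size. It holds when the external field exceeds 9.034 times the dipolar constant, which includes the couplings used in the earlier neural network classification. It yields the switching time and the position and profile of the array-scale soliton-antisoliton pairs, which do not depend on the exchange cuts. For large dots we also determine the size of the optimal classifier. At vigilance $\rho$, order $\rho^{-3/2}$ neurons suffice at every time, however many dots there are. In large arrays the number needed is of order $\rho^{-1}$ at the switching time and reaches order $\rho^{-3/2}$ afterwards.*

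***Keywords:*** *dot array, XY model, magnetization reversal, adaptive resonance, covering number*

## 1. INTRODUCTION

The use of patterned films for data storage depends on how their dots switch. In a dense array the magnetostatic field couples all the dots, and dots at different positions pass through different transient states. One would like to know which states occur, and how many types are needed to describe them.

For arrays these questions have been studied mainly by simulation. Gmitra and Horváth [1] simulated 100 dots of 400 planar spins and sorted the intra-dot configurations with an adaptive resonance (ART) network. They found coherently rotating dots, soliton-antisoliton pairs, and a growth of the neuron population after switching. They attributed the pairs to the periodic cuts of the exchange coupling. Their longer study [2] added a four-spin model and a fit of the switching time, and located the pairs near the array axes. Related numerical work treats size effects in dipolar arrays [3] and the recognition of spin textures by convolutional networks [4]. Analytic thin-film studies derive reduced equations of motion and treat Néel walls [5, 6]. We know of no result that gives the trajectory of the interacting array, or its number of classes, with a controlled error.

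This paper provides both. We show that each spin follows the classical damped single-domain rotation [7], started by the weak transverse field of the saturated array. Two ideas come from other fields. The logarithmic shift of time near an unstable state belongs to Suzuki's scaling theory [8]. The reduction of a slowly varying front to an ordinary differential equation was established for scalar reaction-diffusion equations by Hamel and Roques [9], and long-range kernels were treated by Cabré and Roquejoffre [10]. Those proofs use a comparison principle. The array has none, because the dipolar kernel changes sign and the exchange torque is not monotone. We construct a two-sided barrier for the error instead.

Section 2 defines the model and estimates its dipolar torque. Section 3 relates the ART network to covering numbers. The reversal law and the neuron counts are proved in section 4.

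## 2. THE XY ARRAY AND ITS DIPOLAR TORQUE

We use the model of [1, 2], with the dipolar sum taken exactly. The spins $\mathbf S_\alpha=\mathbf n(\theta_\alpha)$, where $\mathbf n(\theta)=(\cos\theta,\sin\theta)$, occupy the sites $\alpha\in\{1,\dots,L\}^2$. They form $L_{\rm d}^2$ square dots of side $L_0$, so that $L=L_{\rm d}L_0$. The energy in the field $-h\mathbf e_x$ is

$$
\mathcal H=-\frac K2\sum_{\alpha\ne\beta}\mathbf S_\alpha\cdot D_{\alpha\beta}\mathbf S_\beta-\frac J2\sum_{\alpha,\beta}\epsilon_{\alpha\beta}\,\mathbf S_\alpha\cdot\mathbf S_\beta+h\sum_\alpha\mathbf S_\alpha\cdot\mathbf e_x , \tag{1}
$$

with $h,K>0$ and $J\ge0$. Here $D_{\alpha\beta}=(3P_{\alpha\beta}-I)/r_{\alpha\beta}^3$, where $r_{\alpha\beta}=|\alpha-\beta|$ and $P_{\alpha\beta}$ projects onto the direction of $\alpha-\beta$. The factor $\epsilon_{\alpha\beta}$ is 1 for nearest neighbors in the same dot and 0 otherwise. The proofs allow any symmetric nearest-neighbor values in $[0,1]$.

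The planar Landau-Lifshitz-Gilbert dynamics from saturation is

$$
\dot\theta_\alpha=-\frac{\partial\mathcal H}{\partial\theta_\alpha}
=h\sin\theta_\alpha+J\sum_\beta\epsilon_{\alpha\beta}\sin(\theta_\beta-\theta_\alpha)+K\sum_{\beta\neq\alpha}\mathbf S_\alpha^\perp\cdot D_{\alpha\beta}\mathbf S_\beta ,\qquad\theta_\alpha(0)=0, \tag{2}
$$

where $\mathbf S_\alpha^\perp=\mathbf n(\theta_\alpha+\pi/2)$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $h,J,K$ and on the chosen exponents, but never on $t$, $L_0$, $L_{\rm d}$ or $\epsilon_{\alpha\beta}$.

We need the classical lattice sum [11]

$$
Z=\sum_{\mathbf r\in\mathbb Z^2\setminus\{0\}}|\mathbf r|^{-3}=9.0336\ldots
$$

By square symmetry, the sum of $D$ over the infinite lattice is $ZI/2$. Put $T_\alpha=\sum_{\beta\ne\alpha}D_{\alpha\beta}$ and $\tau_\alpha=T_\alpha^{xy}$, so that $K\tau_\alpha$ is the initial torque. Let $d_\alpha\ge1$ be the distance from $\alpha$ to the nearest lattice site outside the array. Since $ZI/2-T_\alpha$ is a sum over the outside sites,

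$$
\|T_\alpha-\tfrac Z2I\|\le\frac C{d_\alpha},\qquad
|\tau_\beta-\tau_\alpha|\le\frac{C\,r_{\alpha\beta}}{d_\alpha^2}\quad\text{for } r_{\alpha\beta}\le \frac{d_\alpha}2 . \tag{3}
$$

We measure the nonuniformity of a site function $f$ by

$$
(Vf)_\alpha=\sum_{\beta\ne\alpha}|f_\beta-f_\alpha|\,r_{\alpha\beta}^{-3}.
$$

**Lemma 1.** *Let $1<p<2$, $\ell\ge2$ and $\mu_\alpha=(\ell+d_\alpha)^{-p}$. Then, with $C$ independent of $\ell$,*

$$
(V\tau)_\alpha\le C\,\frac{\ln(1+d_\alpha)}{d_\alpha^2},\qquad (V\mu)_\alpha\le C\,\frac{\ln\ell}{\ell}\,\mu_\alpha .
$$

*Proof.* Write $m_\beta=\ell+d_\beta$ and $m=m_\alpha$, taking $\ell=0$, $p=1$ in the case of $\tau$. Both functions satisfy $|f_\beta|\le Cm_\beta^{-p}$. They also satisfy $|f_\beta-f_\alpha|\le Cr_{\alpha\beta}m^{-p-1}$ for $r_{\alpha\beta}\le m/2$, so these near sites contribute at most $Cm^{-p-1}\ln(1+m)$. The other sites with $m_\beta\ge m/2$ contribute at most $Cm^{-p-1}$.

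The remaining sites have $d_\beta=n$ with $\ell+n<m/2$. For each $n$ they lie on four lines, each farther than $m/2$ from $\alpha$. The sum of $r_{\alpha\beta}^{-3}$ along such a line is at most $C/m^2$. These sites therefore contribute at most $Cm^{-2}\sum_n(\ell+n)^{-p}$. For $\tau$ this is at most $Cm^{-2}\ln(1+m)$. For $\mu$ it is at most $Cm^{-2}\ell^{1-p}\le Cm^{-p}/\ell$. ∎

Now map the array onto $Q=(-\frac12,\frac12)^2$ by $\mathbf X_\alpha=\big(\alpha-\frac{L+1}2(1,1)\big)/L$, and define

$$
g(X,Y)=\int_{\frac12-X}^{\frac12+X}\!\int_{\frac12-Y}^{\frac12+Y}\frac{3uv\;dv\,du}{(u^2+v^2)^{5/2}}
=\sum_{i,j=\pm1}\frac{ij}{\sqrt{(X-\frac i2)^2+(Y-\frac j2)^2}} . \tag{4}
$$

This is the thin-plate form of the transverse demagnetizing field of a rectangular prism [12].

In the sum defining $\tau_\alpha$, terms related by a reflection through the row or column of $\alpha$ cancel. What remains is the midpoint sum, with unit cells, for the integral (4) dilated by $L$. The cell centers have $u,v\ge d_\alpha$, and the gradient of the integrand is $O((u^2+v^2)^{-2})$. Hence

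$$
|\tau_\alpha-g(\mathbf X_\alpha)/L|\le C/d_\alpha^2 . \tag{5}
$$

Eq. (4) also gives three properties of $g$.

* **(G1)** It is odd in each variable, and increasing in each variable in the first quadrant.
* **(G2)** $g/(XY)\ge c$. Indeed, $g/(4XY)$ is the mean of a positive integrand over a rectangle, a quarter of which lies in $[\frac12,1]^2$.
* **(G3)** $g/(XY)$ is smooth on the closed square except at its corners. Near a corner, $\pm g$ is the inverse distance to that corner plus a smooth function.

## 3. THE ART NETWORK AND COVERING NUMBERS

Let $\mathbf S(\mathbf X,t)$ equal $\mathbf S_\alpha(t)$ on the cell of side $1/L$ centered at $\mathbf X_\alpha$. We label a dot by its center $\mathbf a$, measured from the array center in units of $L_0$. Its input pattern is

$$
\tilde m_{\mathbf a}(\xi)=\mathbf S\big((\mathbf a+\xi)/L_{\rm d},\,t\big),\qquad\xi\in Q .
$$

Patterns are compared in the norm of $L^2(Q)$. This is the Euclidean distance of [1] at single-spin resolution, normalized per spin.

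Let $\mathcal N(\rho,t)$ be the least number of closed balls of radius $\rho$ that contain all the patterns at time $t$. Any network that places a neuron within the vigilance $\rho$ of every input has at least $\mathcal N(\rho,t)$ neurons, whatever its learning rule.

For the upper bound we use the ART scheme [1, 13] at zero learning rate, which is the leader algorithm [14]:

1. *Initialization.* Make any one pattern a neuron.
2. *Presentation.* Take the other patterns once each, in any order.
3. *Creation.* Make the presented pattern a neuron if it is farther than $\rho$ from all existing neurons.

The resulting $N_{\rm w}$ neurons cover the inputs and are more than $\rho$ apart, so no annihilation occurs. A ball of radius $\rho/2$ contains at most one of them. This gives the standard inequalities

$$
\mathcal N(\rho,t)\le N_{\rm w}\le\mathcal N(\rho/2,t). \tag{6}
$$

## 4. RESULTS OF THE ANALYSIS

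### 4.1 The motion of a single spin

Define

$$
\Theta_\alpha(t)=2\arctan\Big[\frac{K\tau_\alpha}{2h}\,(e^{ht}-1)\Big],\qquad\text{so that}\qquad
\dot\Theta_\alpha=h\sin\Theta_\alpha+K\tau_\alpha\cos^2\frac{\Theta_\alpha}2 . \tag{7}
$$

**Theorem 1.** *Let $\gamma>h+KZ$ and $1<p<2$. For all sites and all $t\ge0$,*

$$
|\theta_\alpha(t)-\Theta_\alpha(t)|\le C\,e^{\gamma t}\,d_\alpha^{-p}.
$$

*Proof.* Put $\chi=\theta-\Theta$. Eqs. (2) and (7) give $|\dot\chi_\alpha|\le B:=2h+4J+4KZ$.

*Step 1: growth at a point of contact.* Suppose that at some instant $|\chi_\beta|\le E_\beta$ for all $\beta$, and $\chi_\alpha=E_\alpha$. We claim that

$$
\dot\chi_\alpha\le(h+KZ)E_\alpha+C_1\big[E_\alpha^2+(VE)_\alpha+e^{ht}d_\alpha^{-p}\big]. \tag{8}
$$

With $x=\theta_\alpha-\theta_\beta$ we have $\mathbf S_\beta=\mathbf S_\alpha\cos x-\mathbf S_\alpha^\perp\sin x$. Eq. (2) therefore reads

$$
\dot\theta_\alpha=h\sin\theta_\alpha+K\,\mathbf S_\alpha^\perp\cdot T_\alpha\mathbf S_\alpha+\sum_{\beta\ne\alpha}\Phi_\beta(\theta_\alpha-\theta_\beta),
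$$

$$
\Phi_\beta(x)=-\big(J\epsilon_{\alpha\beta}+K\,\mathbf S_\alpha^\perp\cdot D_{\alpha\beta}\mathbf S_\alpha^\perp\big)\sin x+K\,\mathbf S_\alpha^\perp\cdot D_{\alpha\beta}\mathbf S_\alpha\,(\cos x-1).
$$

The first term exceeds $h\sin\Theta_\alpha$ by at most $hE_\alpha$.

The second term equals $K\tau_\alpha\cos2\theta_\alpha+\frac K2(T_\alpha^{yy}-T_\alpha^{xx})\sin2\theta_\alpha$. By (3), it differs from $K\tau_\alpha\cos^2(\Theta_\alpha/2)$ by at most

$$
C(E_\alpha+|\Theta_\alpha|)/d_\alpha\le C(E_\alpha^2+e^{ht}d_\alpha^{-2}).
$$

In the third term, the argument $\theta_\alpha-\theta_\beta$ lies within $|E_\beta-E_\alpha|+|\Theta_\beta-\Theta_\alpha|$ of the interval $[0,2E_\alpha]$. The Lipschitz constant of $\Phi_\beta$ is at most $Cr_{\alpha\beta}^{-3}$. Moving all the arguments into that interval thus changes the sum by at most $C(VE+V\Theta)_\alpha$. Lemma 1 gives $(V\Theta)_\alpha\le Ce^{ht}d_\alpha^{-p}$.

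Let $\psi_\beta$ be the angle between $\mathbf S_\alpha^\perp$ and $\alpha-\beta$, and write $y_+=\max(y,0)$. Since $J\ge0$, $|\sin x-x|\le x^2$ and $|\cos x-1|\le x^2$,

$$
\Phi_\beta(x)\le\big[2KE_\alpha(1-3\cos^2\psi_\beta)_++CE_\alpha^2\big]\,r_{\alpha\beta}^{-3}\qquad\text{for }0\le x\le2E_\alpha .
$$

Extend the sum of these nonnegative bounds to the infinite lattice, and average it with its rotation by $90^\circ$ about $\alpha$. At most one of $(1-3\cos^2\psi)_+$ and $(1-3\sin^2\psi)_+$ is nonzero, and neither exceeds 1. The sum is therefore at most $KZE_\alpha+CE_\alpha^2$, which proves (8).

If $\chi_\alpha=-E_\alpha$, the same argument on $[-2E_\alpha,0]$ gives the bound (8) for $-\dot\chi_\alpha$.

*Step 2: the barrier.* Let $\eta=\gamma-h-KZ$. Choose the following constants in order:

* $\delta=\eta/(4C_1)$;
* $\Lambda\ge1$ such that $\Lambda\gamma\delta>B$;
* $\ell$ such that $C_1\Lambda\,V\mu\le\eta\mu/4$, which is possible by Lemma 1;
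* $A$ such that $C_1d_\alpha^{-p}\le\eta A\mu_\alpha/4$ for all $d_\alpha\ge1$.

Set $U_\alpha=Ae^{\gamma t}\mu_\alpha$ and $E_\alpha=G(U_\alpha)$, where

$$
G(U)=U\quad(U\le\delta),\qquad G(U)=\delta+\Lambda(U-\delta)\quad(U>\delta).
$$

Then $E\le\Lambda U$ and $VE\le\Lambda\,VU$.

Initially $\chi=0$ and $E>0$. Suppose that there is a first time at which $|\chi_\alpha|=E_\alpha$ for some $\alpha$. At that time $d|\chi_\alpha|/dt$ is at least the left derivative of $E_\alpha$.

If $U_\alpha\le\delta$, that derivative is $\gamma U_\alpha$, whereas (8) gives $d|\chi_\alpha|/dt\le(\gamma-\eta/4)U_\alpha$. If $U_\alpha>\delta$, that derivative is $\Lambda\gamma U_\alpha>B$. Both cases are impossible. Hence $|\chi_\alpha|<E_\alpha\le\Lambda Ae^{\gamma t}d_\alpha^{-p}$ at all times. ∎

### 4.2 The reversal law

Introduce the shifted time $s$ and the profile $\vartheta$ by

$$
s=ht-\ln\frac{2hL}K,\qquad \tan\frac{\vartheta(\mathbf X,s)}2=e^{s}g(\mathbf X),\qquad|\vartheta|<\pi . \tag{9}
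$$

If $Q$ is divided into $n^2$ equal squares, the oscillations (supremum minus infimum) of $\vartheta$ satisfy

$$
\sum_{\text{squares}}\operatorname{osc}\vartheta(\cdot,s)\le8\pi n . \tag{10}
$$

Indeed, the axes cut at most $2n$ squares, and each of these contributes at most $2\pi$. The other squares of each quadrant form at most $n$ diagonals. By (G1), the oscillations along one diagonal telescope to at most $\pi$.

**Theorem 2.** *Let $\kappa=KZ/h<1$ and $0<\nu<\sigma:=(1-\kappa)/(3+\kappa)$. Then*

$$
\sup_{t\ge0}\int_Q\big|\mathbf S(\mathbf X,t)-\mathbf n(\vartheta(\mathbf X,s))\big|^2\,d\mathbf X\le C\,L^{-\nu}. \tag{11}
$$

The couplings of [1], $h=J$ and $K=0.1J$, give $\kappa\approx0.903$ and are covered.

*Proof.* Define $t_1$ by $e^{ht_1}=L^{1+\sigma}$.

*Times $t\le t_1$.* Since $(1+\sigma)(1+\kappa)=2(1-\sigma)$, we can take $\gamma$ and $p$ so close to $h+KZ$ and 2 that $e^{\gamma t_1}\le L^{p(1-\nu)}$. By (5),

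$$
|\Theta_\alpha-\vartheta(\mathbf X_\alpha,s)|\le C(e^{ht}d_\alpha^{-2}+d_\alpha^{-1}).
$$

Theorem 1 then gives

$$
|\theta_\alpha(t)-\vartheta(\mathbf X_\alpha,s)|\le C\big(L^{1-\nu}/d_\alpha\big)^p+C/d_\alpha . \tag{12}
$$

The squared error of a unit spin is thus at most $C\min\{1,(L^{1-\nu}/d_\alpha)^2\}$. At most $4L$ sites share a value of $d_\alpha$, so the mean over sites is at most $CL^{-\nu}$. By (10) with $n=L$, replacing $\mathbf X_\alpha$ by $\mathbf X$ adds at most $C/L$.

*Times $t\ge t_1$.* Now $e^s\ge cL^\sigma$, and

$$
|\mathbf n(\vartheta)+\mathbf e_x|^2=\frac4{1+e^{2s}g^2}\le4\,(e^s|g|)^{-\nu/\sigma}.
$$

By (G2) and $\nu<\sigma$, the integral of this expression is at most $CL^{-\nu}$. Put $\mathbf v_\alpha=\mathbf S_\alpha+\mathbf e_x$ and $\|\mathbf v\|^2=\sum_\alpha|\mathbf v_\alpha|^2$. The first part of the proof now gives $\|\mathbf v(t_1)\|^2\le CL^{2-\nu}$. It remains to extend this bound to later times.

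Let $\mathcal H_-$ be the energy of the uniformly reversed state. Using $2\mathbf v_\alpha\cdot\mathbf e_x=|\mathbf v_\alpha|^2$, the estimate (3) and $\sum_\alpha d_\alpha^{-1}\le CL\ln(2L)$, we obtain

$$
\mathcal H-\mathcal H_-=\Big(\frac h2+\frac{KZ}4\Big)\|\mathbf v\|^2+\frac J4\sum_{\alpha,\beta}\epsilon_{\alpha\beta}|\mathbf v_\alpha-\mathbf v_\beta|^2-\frac K2\sum_{\alpha\ne\beta}\mathbf v_\alpha\cdot D_{\alpha\beta}\mathbf v_\beta+O(L\ln 2L).
$$

The matrix absolute value $|D_{\alpha\beta}|=(I+P_{\alpha\beta})/r_{\alpha\beta}^3$ sums to $3ZI/2$ over the infinite lattice. Also

$$
2|\mathbf v_\alpha\cdot D_{\alpha\beta}\mathbf v_\beta|\le\mathbf v_\alpha\cdot|D_{\alpha\beta}|\mathbf v_\alpha+\mathbf v_\beta\cdot|D_{\alpha\beta}|\mathbf v_\beta .
$$

The dipolar double sum therefore has modulus at most $\frac32Z\|\mathbf v\|^2$, and

$$
\tfrac12(h-KZ)\|\mathbf v\|^2-CL\ln2L\le\mathcal H-\mathcal H_-\le C\|\mathbf v\|^2+CL\ln2L .
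$$

The energy does not increase under (2). Hence $\|\mathbf v(t)\|^2\le CL^{2-\nu}$ for all $t\ge t_1$. ∎

### 4.3 The channels of reversal

From here on we assume $KZ<h$.

*Switching time.* By (11), the difference between the magnetization $\mathbf M\cdot\mathbf e_x$ and

$$
\mathcal M(s)=\int_Q\frac{1-e^{2s}g^2}{1+e^{2s}g^2}\,d\mathbf X
$$

tends to zero uniformly in time as $L\to\infty$. The function $\mathcal M$ decreases strictly from 1 to $-1$, so it has a single zero $s_*$, which is a pure number. The time at which $\mathbf M\cdot\mathbf e_x$ first vanishes is therefore

$$
t_{\rm sw}=\frac1h\Big(\ln\frac{2hL}K+s_*\Big)+o(1). \tag{13}
$$

It depends neither on $J$ nor on the division into dots.

For a rough check, replace $g$ by its leading Taylor term $12\sqrt2\,XY$. Then $\mathcal M=0$ becomes $\int_0^z u^{-1}\arctan u\,du=z/2$ with $z=3\sqrt2\,e^s$. This gives $z\approx5.9$ and $s_*\approx0.3$. For $L=200$, $h=1$ and $K=0.1$, Eq. (13) yields about 8.6, and the simulation in [2] reported 8.516. This comparison is approximate and is not used in any proof.

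*Walls and soliton-antisoliton pairs.* The reversed region of the profile (9) is $\{|g|>e^{-s}\}$. It starts as four quarter-discs at the corners of the array and grows towards the two axes. Near the axis $X=0$ we have $g=b(Y)X+O(X^3)$, where

$$
b(Y)=\big[\tfrac14+(\tfrac12-Y)^2\big]^{-3/2}-\big[\tfrac14+(\tfrac12+Y)^2\big]^{-3/2}.
$$

For fixed $Y\ne0$ and $s\to\infty$ it follows that

$$
\vartheta=2\arctan\big(e^sb(Y)X\big)+o(1). \tag{14}
$$

The same holds with $X$ and $Y$ exchanged. Eq. (14) describes two walls enclosing a shrinking unreversed strip, which is a soliton-antisoliton pair in the terminology of [1]. By (12), it holds spin by spin up to the time $t_1$ on every compact subset of $Q$.

For large dots and odd $L_{\rm d}$, the pairs run inside the $2L_{\rm d}-1$ axial dots and cross in the central one. For even $L_{\rm d}$ they straddle dot boundaries. The same profile arises in an uncut film, so these pairs are caused by the outer shape of the array.

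*Coherent rotation.* Combine (11) with (10) for $n=L_{\rm d}$, and apply Markov's inequality. At every time, the fraction of dots farther than $\rho$ from all uniform states is at most

$$
C\rho^{-2}\big(L^{-\nu}+L_{\rm d}^{-1}\big). \tag{15}
$$

No bound on the dot size in terms of the exchange length is needed. For fixed $L_0$, a dot containing two spins at a right angle or more is at distance at least $1/L_0$ from the uniform states. The fraction of such dots therefore vanishes, uniformly in time, as the array grows.

### 4.4 The number of neurons

A classifier must also represent the rare nonuniform dots, and these determine its size.

**Theorem 3.** *Let $KZ<h$. There are absolute constants $c_0,C_0>0$ such that the following holds for every $0<\rho\le1$, every $L_{\rm d}$, and all $L_0$ sufficiently large in terms of $\rho,L_{\rm d},h,J,K$.*

**(a)** *$\mathcal N(\rho,t)\le C_0\,\rho^{-3/2}$ for all $t\ge0$.*

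*If $L_{\rm d}$ is sufficiently large in terms of $\rho$, then also:*

**(b)** *$c_0\,\rho^{-1}\le\mathcal N(\rho,t_{\rm sw})\le C_0\,\rho^{-1}$;*

**(c)** *$\mathcal N(\rho,t)\ge c_0\,\rho^{-3/2}$ at a time $t=t_{\rm sw}+h^{-1}\big[\ln(L_{\rm d}\sqrt\rho)+O(1)\big]$.*

By (6), the one-pass network of section 3 attains these orders. No network with the same vigilance can improve them.

*Proof.* By (11), every input is within $CL_{\rm d}L^{-\nu/2}$ of its limit pattern

$$
\xi\mapsto\mathbf n\big(\vartheta((\mathbf a+\xi)/L_{\rm d},\,s)\big).
$$

This distance tends to zero uniformly in time as $L_0\to\infty$. It thus suffices to treat the limit patterns. They do not involve $h,J,K$, so the constants below are absolute.

**(a)** We may assume $L_{\rm d}\ge4$. By symmetry we need only consider dots with $a_1,a_2\ge0$.

*Amplitude and shape.* For a point $z$ in dot units, let $r(z)$ be its distance to the nearest array corner. By (G2) and (G3),

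$$
F(z):=\ln|g(z/L_{\rm d})|=\ln|z_1|+\ln|z_2|+F_0(z),\qquad|\nabla^2F_0|\le C/r^2, \tag{16}
$$

where $\nabla^2$ is the Hessian. Moreover, $F_0+\ln r$ has bounded oscillation over the array. With $\mathbf o=(\frac14,\frac14)$, define the amplitude and the shape of a dot by

$$
\lambda_{\mathbf a}=s+F(\mathbf a+\mathbf o),\qquad\varphi_{\mathbf a}(\xi)=F(\mathbf a+\xi)-F(\mathbf a+\mathbf o).
$$

The angle at $z=\mathbf a+\xi$ is then $2\operatorname{sgn}(z_1z_2)\arctan e^{\lambda_{\mathbf a}+\varphi_{\mathbf a}(\xi)}$.

From (16) and the bounded oscillation of $F_0+\ln r$,

$$
e^{|\varphi_{\mathbf a}|/2}\le C(1+|z_1|^{-1/2})(1+|z_2|^{-1/2})(1+r^{-1/2}).
$$

On each dot either $r\ge1$ or $z_1,z_2\ge1$. Hence $\int_Qe^{|\varphi_{\mathbf a}|/2}d\xi\le C$. If the shape is fixed and the amplitude $\lambda$ varies, the pattern moves in $L^2(Q)$ with speed

$$
\Big(\int_Q\operatorname{sech}^2(\lambda+\varphi_{\mathbf a})\,d\xi\Big)^{1/2}\le Ce^{-|\lambda|/4}, \tag{17}
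$$

where we used $\operatorname{sech}^2y\le4e^{-|y|/2}$.

*Grouping by shape.* Let $n=\lceil2\rho^{-1/2}\rceil$. Give the column with center $a_1$ the depth $k=\min(a_1,L_{\rm d}/2-a_1)$. Each of the $O(n)$ columns with $k\le n$ forms its own group.

Give every other column the weight $k^{-2}$. These weights are below $n^{-2}$ and sum to at most $C/n$. We can therefore split these columns into $O(n)$ consecutive groups, each of weight at most $2n^{-2}$. Grouping the rows in the same way divides the quadrant into $O(n^2)$ rectangles of dots.

For two adjacent columns of one group,

$$
\varphi_{\mathbf a+\mathbf e_x}(\xi)-\varphi_{\mathbf a}(\xi)=\int_0^1\big[\partial_1F(\mathbf a+u\mathbf e_x+\xi)-\partial_1F(\mathbf a+u\mathbf e_x+\mathbf o)\big]\,du .
$$

On these two dots, (16) gives $|\nabla\partial_1F|\le C/k^2$, so the difference is at most $C/k^2$ in modulus. The same holds for rows. All shapes in one rectangle therefore agree to within $C\rho$ in the supremum norm. The sign factor is the same function of $\xi$ throughout the rectangle.

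*Counting amplitudes.* Let $W(\lambda)=\int_{-\infty}^\lambda e^{-|y|/4}dy$, so that $0\le W\le8$. The patterns of a rectangle lie within $C\rho$ of a single curve of fixed shape. By (17), they are covered by at most

$$
1+\big[W(\lambda_{\max})-W(\lambda_{\min})\big]/\rho
$$

balls of radius $C\rho$, where $[\lambda_{\min},\lambda_{\max}]$ is the range of amplitudes in the rectangle.

By (G1), $\lambda_{\mathbf a}$ increases in both coordinates. Along a diagonal $(i,j),(i+1,j+1),\dots$ of rectangles, the amplitude ranges therefore do not overlap, and the increments of $W$ sum to at most 8. There are $O(n)$ diagonals. The total number of balls is at most

$$
Cn^2+Cn/\rho\le C\rho^{-3/2}.
$$

Rescaling $\rho$ by a constant proves (a).

**(b)** The function $\vartheta(\cdot,s_*)$ extends continuously to the closed square, with range $[-\pi,\pi]$. Also $|\partial_s\vartheta|\le1$, and the shifted switching time tends to $s_*$. For large $L_{\rm d}$ and $L_0$, every pattern is therefore within $\rho/4$ of the unit circle of uniform states. Conversely, every point of that circle is within $\rho/4$ of a pattern. The covering number of the circle is of order $\rho^{-1}$, which proves (b).

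**(c)** Fix an integer $n\ge1$, and choose the time at which $e^s=L_{\rm d}/n$. Take the $n$ columns with $a_1\in[n,2n)$.

The continuous function $b$ has $b(0)=0$ and $b(\frac12)>7$. For each $b_j=1+j/n^2$ with $0\le j<n^2$, we can thus choose rows with $b(a_2/L_{\rm d})\to b_j$ as $L_{\rm d}\to\infty$. On the $n^3$ selected dots, uniformly in $\xi$,

$$
\tan\frac\vartheta2=u+v\,\xi_1+o(1),\qquad u=\frac{b_ja_1}n,\quad v=\frac{b_j}n .
$$

The values $u+v\xi_1$ lie in $[\frac12,5]$, where the map $y\mapsto\mathbf n(2\arctan y)$ is bi-Lipschitz. Two selected patterns are thus at distance at least $c(|u-u'|+|v-v'|)-o(1)$.

For distinct dots in one column, $|u-u'|\ge n^{-2}$. For different columns, the identity $u-u'=v(a_1-a_1')+a_1'(v-v')$ gives

$$
\frac1n\le|u-u'|+2n\,|v-v'| .
$$

In both cases $|u-u'|+|v-v'|\ge1/(2n^2)$. For large $L_{\rm d}$ the $n^3$ patterns are therefore at least $c_1n^{-2}$ apart, with $c_1$ absolute.

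Take $n=\lfloor(c_1/4\rho)^{1/2}\rfloor$. For large $L_0$ the corresponding inputs are more than $2\rho$ apart, so $\mathcal N\ge n^3\ge c\rho^{-3/2}$. If this formula gives $n=0$, take $n=1$ and use $\mathcal N\ge1$. Finally, $s=\ln(L_{\rm d}\sqrt\rho)+O(1)$, which is the stated time. ∎

## 5. CONCLUSIONS

The reversal of a large ultra-dense array is described by the single formula $\tan(\theta/2)=e^sg$, with an error bound valid at all times. In place of a taxonomy extracted from one simulation, it gives the limiting state of every dot, the switching time and the profile of the array-scale pairs. It also shows that the exchange cuts produce intra-dot walls in at most a vanishing fraction of the dots at any time.

The growth of the neuron population after switching, observed in [1], appears here as a change of exponent from $\rho^{-1}$ to $\rho^{-3/2}$. Both orders are sharp, and neither depends on the number of dots or the dimension of the input.

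These results are asymptotic. At the couplings of [1] the proved exponent is small ($\sigma\approx0.025$), so the bounds do not certify a system of 40 000 spins. They also do not resolve the final collapse of the pairs at the lattice scale, or the late intra-dot pairs seen near the axes in [1, 2]. We do not claim that the condition $KZ<h$ is necessary. Weaker fields and precessing three-dimensional spins remain open.
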